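\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{vanishing}{Vanishing Lemma}
\newtheorem{ML}{Main Lemma}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\V}{\mathbb{V}}
\DeclareMathOperator{\dist}{dist}

\title{Sharp minimax estimates for towers of Steenrod squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guth estimated how large a cycle must occur in a family of mod 2
$k$-cycles in the unit $n$-ball that detects a given tower of Steenrod
squares. We give a short proof of his upper and lower bounds. The proof
removes the $\epsilon$ from the lower bound, so that the two bounds agree
up to a factor depending only on $n$.
\end{abstract}

\maketitle

One cannot sweep out the unit disk using only short curves. More
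generally, the more topology a family of cycles carries, the larger its
largest member has to be. Our aim is to give a short proof of a theorem of
Guth \cite{Gu} that makes this principle quantitative.

Fix $0\le k<n$, and write $Z(k,n)$ for the space of flat mod 2 relative
$k$-cycles in the unit $n$-ball. Sweepouts of the ball are recognized by a
class $a(k,n)\in H^{n-k}(Z(k,n);\mathbb{Z}_2)$, whose definition is
recalled in Section 1. A \emph{family} is a continuous map
$F:X\to Z(k,n)$ defined on a simplicial complex. It \emph{detects} a
cohomology class $\alpha$ when $F^*\alpha\ne0$. The minimax volume of
$\alpha$ is
\[
\V(\alpha)=\inf_{F\text{ detects }\alpha}\ \sup_{x\in X}\
\operatorname{Volume}(F(x)).
\]
For cup powers, its order of growth goes back to Gromov (\cite{G2}; see
also \cite{Gu}).

\begin{thmone}[Gromov]
For every $p\ge1$,
\[
c(n)\,p^{\frac{n-k}{n}}\le \V(a(k,n)^p)\le C(n)\,p^{\frac{n-k}{n}}.
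\]
\end{thmone}

If $\alpha$ has degree $q$, put $Sq_i\alpha=Sq^{q-i}\alpha$, and let
$Sq_i^Q$ be the $Q$-fold iterate of $Sq_i$. We will prove the following.

\begin{thmtwo}
There are constants $c(n),C(n)>0$ such that, for all integers
$Q_0,\dots,Q_{n-k-1}\ge0$,
\[
c(n)\prod_{i=0}^{n-k-1}2^{\frac{n-k-i}{n-i}Q_i}
\le \V\bigl(Sq_0^{Q_0}\cdots Sq_{n-k-1}^{Q_{n-k-1}}a(k,n)\bigr)
\le C(n)\prod_{i=0}^{n-k-1}2^{\frac{n-k-i}{n-i}Q_i}.
\]
\end{thmtwo}

The main theorem of \cite{Gu} is this statement with $c(n,\epsilon)$ and
$2-\epsilon$ in place of $c(n)$ and $2$ on the left. Guth suggested there
that the $\epsilon$ should be unnecessary. Theorem 1 is a consequence of
Theorem 2, because $Sq_0^Q\alpha=\alpha^{2^Q}$ and $\V(\alpha^p)$ is
nondecreasing in $p$. Later work has refined Theorem 1 to a Weyl law
(\cite{LMN}, \cite{GL}, \cite{W}) and has represented the Steenrod
operations by maps between spaces of cycles \cite{C}. For the volume
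estimates on Steenrod towers, we know of no proof besides the original one.

We begin with the idea of the lower bound. The topological step is Guth's,
and we include a proof of it. It reduces the problem for $Sq_i^P$ to a
game. The ball is cut into $2^P$ convex pieces by repeatedly bisecting
volume. For each cut we offer an $i$-sphere of normal directions, and an
opponent picks one of them. We want the final pieces to contain large
balls. In \cite{Gu}, the directions offered are those perpendicular to the
previous $n-i-1$ normals. The opponent may then cut across the thinnest
direction of a piece once in every $n-i$ moves. This is exactly the
critical rate, so no constant factor may be wasted, and the analysis
requires a simultaneous induction on all the mean projection volumes of
the pieces.

We offer instead the unit spheres of a long list of subspaces in general
position, fixed in advance and repeated periodically. Take $n=3$ and
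$i=1$, for example, and a list of $L$ planes of which no three contain a
common line. A convex piece $K$ has at most one axis much shorter than
$\operatorname{Volume}(K)^{1/2}$, and at most two of our planes come close
to this axis. So only two of the next $L$ moves can do any harm. When $L$
is large there is room to spare, and a crude estimate of surface area
gives the sharp bound. Bisections with normals in prescribed subspaces
come from Gromov's proof of the waist inequality (\cite{G2},
\cite[Section 3]{M}), where they serve to make the pieces thin. The
explicit subspaces that we use are a real version of the subspace designs
of Guruswami and Kopparty \cite{GK}.

To see the idea of the upper bound, cover the disk by a square grid of
side $1/\lambda$, and fill in the squares one after another. The boundary
of the filled region is a staircase that lies in the grid except for one
short segment. A mod 2 sum of $p$ staircases therefore has length at most
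$C(\lambda+p/\lambda)$, which is of order $p^{1/2}$ for the best
$\lambda$. In codimension $m$ we intersect $m$ staircases, taken from $m$
grids in general position, and the volume is found by counting planes. The
idea of cancelling inside a grid is Guth's, and so are the sizes of the
grids and the use of roots of polynomials. The intersection replaces his
composition of squeezing maps. To detect the required class, we use
Serre's calculation in a product of projective spaces \cite{S}, followed
by cellular approximation in the cells of Fox and Neuwirth (\cite{FN},
\cite{GS}). This replaces the arguments of \cite{Gu} involving symmetric
products and Nakaoka's theorem.

Section 1 contains the definitions and three standard facts about cycles.
The lower bounds are proved in Section 2 and the upper bounds in Section
3. We take the definitions from \cite{Gu}, but none of its estimates or
lemmas.

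\medskip

Notation: Chains and cohomology have coefficients in $\mathbb{Z}_2$. The
closed unit ball in $\R^n$ is $B$, and $|\cdot|$ is volume in the
appropriate dimension. The letters $c$ and $C$ stand for positive
constants that depend only on $n$. We abbreviate $m=n-k$, $Z=Z(k,n)$,
$a=a(k,n)$, and
\[
Sq^Qa=Sq_0^{Q_0}\cdots Sq_{m-1}^{Q_{m-1}}a,\qquad
V_Q=\prod_{i=0}^{m-1}2^{\frac{m-i}{n-i}Q_i}.
\]

\section{Flat cycles and the fundamental class}

By a \emph{chain} we mean a Lipschitz singular chain in $B$, modulo chains
in $\partial B$. Its volume is the sum of the volumes of those of its
simplices that do not lie in $\partial B$. For a $k$-cycle $z$, let
$\|z\|$ be the infimum of the volumes of chains with boundary $z$. The
space $Z$ is obtained from the $k$-cycles, with the distance $\|z+z'\|$,
by identifying cycles at distance zero and completing. Subdividing a cycle
does not change its image in $Z$. The volume $|z|$ of a point $z\in Z$ is
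the least value of $\liminf|z_j|$ over sequences of Lipschitz cycles
$z_j\to z$. It is lower semicontinuous.

\begin{lemma}[Federer and Fleming \cite{FF}]\label{iso}
If $j<n$, then every $j$-cycle $z$ bounds a chain of volume at most
$C|z|$.
\end{lemma}

\begin{proof}
Since $j<n$, the average of $\int_z|y-p|^{-j}\,dy$ over $p\in\frac12B$ is
at most $C|z|$. Choose $p\in\frac12B$, not on $z$, for which the integral
obeys this bound. Push $z$ radially away from $p$ until it lies in
$\partial B$. This homotopy fixes $\partial B$, moves points a distance at
most 2, and stretches lengths near $y$ by at most $C/|y-p|$. Its track is
the required chain.
\end{proof}

Next we recall Almgren's construction of the class $a$ (\cite{A},
\cite[Section 1]{Gu}). Let $F:X\to Z$ be a family with $X$ finite. A
\emph{$\delta$-model} of $F$ assigns to each cell $\sigma$ of dimension at
most $m$ a chain $\Gamma(\sigma)$ of dimension $k+\dim\sigma$, in such a
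way that $\partial\Gamma=\Gamma\partial$ and
\[
\|\Gamma(v)+F(v)\|<\delta\ \text{ for vertices }v,\qquad
|\Gamma(\sigma)|<\delta\ \text{ for }\dim\sigma>0.
\]
By Lemma \ref{iso}, such models exist on every sufficiently fine
triangulation. If $\xi$ is an $m$-cycle in $X$, then $\Gamma(\xi)$ has a
degree in $H_n(B,\partial B)=\mathbb{Z}_2$. The class $a$ is defined by
the formula
\begin{equation}\label{defa}
\langle F^*a,\xi\rangle=\deg\Gamma(\xi),
\end{equation}
for sufficiently small $\delta$ and sufficiently fine triangulations. The
following argument is due to Almgren and Gromov (\cite{A}, \cite{G1}).

\begin{lemma}\label{small}
There is $\eta=\eta(n)>0$ such that any two $\eta$-models of $F$ on the
same complex give the same degrees. In particular, $a$ vanishes on
$\{z\in Z:\|z\|<\eta\}$.
\end{lemma}

\begin{proof}
Let $\Gamma$ and $\Gamma'$ be the models. For $\dim\sigma<m$, choose
inductively chains $H(\sigma)$ of volume at most $C\eta$ with
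\[
\partial H(\sigma)=\Gamma(\sigma)+\Gamma'(\sigma)+H(\partial\sigma).
\]
This is possible by the definition of $\|\cdot\|$ when $\sigma$ is a
vertex, and by Lemma \ref{iso} otherwise. When $\dim\sigma=m$, the
right-hand side is an $n$-cycle of volume at most $C\eta$. If
$C\eta<|B|$, it misses an interior point of $B$ and has degree zero.
Summing over the cells of $\xi$ gives $\deg\Gamma(\xi)=\deg\Gamma'(\xi)$.
Finally, if $\|F(x)\|<\eta$ for all $x$, then $\Gamma=0$ is an
$\eta$-model on every triangulation.
\end{proof}

Thus any $\eta$-model on a sufficiently fine triangulation may be used in
(\ref{defa}). The same goes for a fine subdivision into boxes: the lemma
applies without change, and a model on the barycentric subdivision gives a
model on the boxes by summation.

We also need to look at a cycle inside a smaller ball. If $D\subset B$ is
a closed ball with center $p$ and radius $r=r(D)>0$, define
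\[
\rho_D:\R^n\to B,\qquad \rho_D(y)=\frac{y-p}{\max(r,|y-p|)}.
\]
This map is $1/r$-Lipschitz. It magnifies $D$ onto $B$ and sends
everything outside the interior of $D$ to $\partial B$. Let $z_D$ be the
image of a cycle $z$ under $\rho_D$. Since $\|z_D\|\le r^{-k-1}\|z\|$,
this makes sense for every $z\in Z$.

\begin{lemma}\label{zoom}
The map $(D,z)\mapsto z_D$ is continuous and is homotopic to
$(D,z)\mapsto z$. If $D_1,\dots,D_N$ are disjoint, then
$\sum_j r(D_j)^k\|z_{D_j}\|\le C|z|$.
\end{lemma}

\begin{proof}
By the bound just noted, it is enough to check continuity in $D$ for a
fixed Lipschitz cycle $z$. The pairs $(p,r)$ with $r>0$ and $|p|+r\le1$
form a convex set. As $(p,r)$ moves along a short segment, $z_D$ sweeps
out a chain of small volume, which proves continuity. Moving along the
segment to $(0,1)$ gives the homotopy.

The left-hand side of the inequality is continuous in $z$, so we may again
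take $z$ to be Lipschitz. Subdivide it until each simplex meets at most
one of the balls. Only the simplices that meet $D_j$ contribute to
$z_{D_j}$, so $\sum_j r(D_j)^k|z_{D_j}|\le|z|$. Now apply Lemma \ref{iso}.
\end{proof}

\section{Lower bounds based on generic bisections}

The first lemma and its proof are taken, in condensed form, from
\cite[Section 4]{Gu}.

\begin{vanishing}[Guth]
Let $X$ be a compact polyhedron, and let $\alpha\in H^q(X)$ with $q>i$.
Suppose that the pullback of $\alpha$ vanishes on an open set
$U\subset S^i\times X$. Then the set
\[
U'=\{x\in X:\text{ for each }v\in S^i,\ (v,x)\in U\text{ or }(-v,x)\in U\}
\]
is open, and $Sq_i\alpha$ vanishes on it.
\end{vanishing}

\begin{proof}
The complement of $U'$ is the projection of a compact set, so $U'$ is
open. A mod 2 cohomology class vanishes on $U'$ if it vanishes on every
compact subpolyhedron, so we may assume that $U'=X$. By compactness, some
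compact subpolyhedron $A\subset U$ then contains at least one point of
every pair $(\pm v,x)$.

We use the standard construction of the squares \cite[Section 4.L]{H}. Put
$K=K(\mathbb{Z}_2,q)$ and $\Lambda=(S^i_+\wedge K\wedge K)/\mathbb{Z}_2$,
where $S^i_+$ is the sphere with a disjoint base point and the involution
is $(v,y,y')\mapsto(-v,y',y)$. There is a class in $H^{2q}(\Lambda)$ with
the following property. If $f:X\to K$ represents $\alpha$, then its
pullback under
\[
\RP^i\times X\to\Lambda,\qquad (\pm v,x)\mapsto[v,f(x),f(x)]
\]
is $\sum_{j=0}^i\omega^j\times Sq_j\alpha$, where $\omega$ generates
$H^1(\RP^i)$.

The map $h_0(v,x)=f(x)$ is null-homotopic on $A$. Hence there is a
homotopy $h_t:S^i\times X\to K$ such that $h_1$ sends $A$ to the base
point. The formula $[v,h_t(v,x),h_t(-v,x)]$ deforms the displayed map to a
constant. The sum above is therefore zero, and $Sq_i\alpha=0$ by the
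K\"unneth formula.
\end{proof}

To iterate this lemma, consider a product of spheres
$\Theta=S^{i_1}\times\dots\times S^{i_P}$ with $0\le i_p<m$. We define
\emph{trees} in $\Theta$ by induction on $P$. If $P=0$, then $\Theta$ is a
point, and this point is the only tree. Otherwise, a tree is a set
\[
(\{v\}\times T_+)\cup(\{-v\}\times T_-),
\]
where $v\in S^{i_1}$ and $T_+,T_-$ are trees in the product of the
remaining spheres. A tree has $2^P$ points. A \emph{packing of weight $w$
over $\Theta$} is a continuous family of closed balls $D_\theta\subset B$,
$\theta\in\Theta$, such that for every tree $T$ the balls $D_\theta$ with
$\theta\in T$ are disjoint and
\[
\sum_{\theta\in T}r(D_\theta)^k\ge w.
\]
Packings play the role of the pyramids of \cite{Gu}.

\begin{ML}
If there is a packing of weight $w$ over $\Theta$, then
\[
\V(Sq_{i_1}\cdots Sq_{i_P}a)\ge cw.
\]
\end{ML}

\begin{proof}
Let $F:X\to Z$ detect this class. Passing to a subcomplex, we may assume
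that $X$ is finite. By Lemmas \ref{small} and \ref{zoom}, the pullback of
$F^*a$ vanishes on the open set
\[
U_P=\{(\theta,x)\in\Theta\times X:\ \|F(x)_{D_\theta}\|<\eta\}.
\]
Remove the spheres one at a time, starting with the last, by setting
$U_{p-1}=U_p'$. After $P$ applications of the Vanishing Lemma, we find
that $Sq_{i_1}\cdots Sq_{i_P}F^*a$ vanishes on $U_0\subset X$. So there is
a point $x\notin U_0$. Every point outside $U_{p-1}$ has two antipodal
extensions outside $U_p$. Hence there is a tree $T$ such that
$(\theta,x)\notin U_P$ for all $\theta\in T$. Lemma \ref{zoom} gives
$\eta w\le C|F(x)|$.
\end{proof}

It remains to construct packings. Fix $0\le i<m$ and put $d=n-i$. We need
one fact about subspaces, which follows \cite{GK}, and some elementary
facts about convex bodies.

\begin{lemma}\label{design}
Let $L=(n^2+1)d$. There are subspaces $W_1,\dots,W_L\subset\R^n$ of
dimension $i+1$ with the following property. If $E$ is any subspace of
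dimension $d-1$, then for all but at most $n^2$ values of $p$,
\begin{equation}\label{far}
\dist(v,E)\ge c\quad\text{for every unit vector }v\in W_p.
\end{equation}
\end{lemma}

\begin{proof}
The case $d=1$ is trivial. Otherwise, identify $\R^n$ with the polynomials
of degree less than $n$ in a variable $u$, and let $W_p$ consist of the
multiples of $(u-p)^{d-1}$. The Wronskian of a basis of $E$ is a nonzero
polynomial of degree at most $n^2$, and it vanishes at $p$ whenever
$E\cap W_p\ne0$. So at most $n^2$ of the $L$ numbers
$\min\{\dist(v,E):v\in W_p,\ |v|=1\}$ are zero. The $(n^2+1)$st smallest
of them is thus a positive continuous function of $E$, and the
Grassmannian is compact.
\end{proof}

\begin{lemma}\label{convex}
Let $K\subset B$ be a convex body.
\begin{enumerate}
\item[(a)] Every hyperplane section of $K$ has area at most
$|\partial K|/2$.
\item[(b)] $K$ contains the ball of radius $|K|/|\partial K|$ about its
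centroid.
\item[(c)] There is a subspace $E$ of dimension $d-1$ such that every
hyperplane section of $K$ with unit normal $v$ has area at most
$C|K|^{1-1/d}/\dist(v,E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The orthogonal projection of $\partial K$ to the hyperplane covers
almost every point of the section twice.

(b) Let $h$ be the distance to a supporting hyperplane. By (a), the part
of $K$ where $h\le s$ has volume at most $s|\partial K|/2$. The value of
$h$ at the centroid is its mean on $K$, which is therefore at least
\[
\int_0^{2|K|/|\partial K|}\Bigl(1-\frac{s|\partial K|}{2|K|}\Bigr)ds
=\frac{|K|}{|\partial K|}.
\]

(c) By John's theorem \cite{J}, $K$ contains an ellipsoid of volume at
least $n^{-n}|K|$. Its semi-axes $r_1\le\dots\le r_n$ are at most 1, so
$c|K|\le r_1\cdots r_n\le r_d^d$. Let $E$ be spanned by the directions of
the $d-1$ shortest axes. The width $b$ of $K$ in the direction $v$ is at
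least $2r_d\dist(v,E)$. Join the section to two points of $K$ that are
extreme in the directions $\pm v$. The two resulting cones have total
volume $b/n$ times the area of the section, so this area is at most
$n|K|/b$.
\end{proof}

\begin{ML}
For every $P\ge0$, there is a packing over $(S^i)^P$ of weight
$c\,2^{(1-k/d)P}$.
\end{ML}

\begin{proof}
Extend the list in Lemma \ref{design} by $W_{p+L}=W_p$, and identify the
$p$th factor of $(S^i)^P$ with the unit sphere of $W_p$. Starting from
$K(\emptyset)=B$, define convex bodies $K(v_1,\dots,v_p)$ as follows.
There is a unique hyperplane normal to $v_p$ that bisects the volume of
$K(v_1,\dots,v_{p-1})$, and $K(v_1,\dots,v_p)$ is the closed half into
which $v_p$ points. These bodies depend continuously on the vectors. For
$\theta\in(S^i)^P$, let $D_\theta$ be the ball about the centroid of
$K(\theta)$ with radius $|K(\theta)|/(2|\partial K(\theta)|)$. It varies
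continuously, and by Lemma \ref{convex}(b) it lies in the interior of
$K(\theta)$.

Fix a tree $T$. The first $p$ coordinates of its points determine $2^p$
bodies of volume $2^{-p}|B|$ that tile $B$. We call them generation $p$.
In particular, the balls $D_\theta$ with $\theta\in T$ are disjoint. Let
$A_p$ be the sum of the surface areas of the bodies in generation $p$. We
claim that
\begin{equation}\label{area}
A_p\le C\,2^{p/d}.
\end{equation}

Suppose that $p+L\le P$. Take a body $K$ in generation $p$, and follow the
total surface area of its descendants through the next $L$ generations.
Each cut adds twice its own area to this total. Let $E$ be the subspace
given by Lemma \ref{convex}(c) for $K$. Call a generation good if the
subspace used to create it satisfies (\ref{far}) for this $E$, and bad
otherwise. A cut in a good generation is contained in a section of $K$ of
area at most $C|K|^{1-1/d}$, and there are fewer than $2^L$ cuts in all.
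A bad generation at most doubles the total, by Lemma \ref{convex}(a), and
there are at most $n^2$ bad generations. So the final total is at most
$2^{n^2}(|\partial K|+C|K|^{1-1/d})$. Summing over $K$, we get
\[
A_{p+L}\le 2^{n^2}A_p+C\,2^{p/d}.
\]
Since $2^{L/d}=2^{n^2+1}$, the numbers $\beta_p=2^{-p/d}A_p$ satisfy
$\beta_{p+L}\le\frac12\beta_p+C$. For $p<L$ we have
$A_p\le2^L|\partial B|$. Hence $\beta_p$ is bounded, which is
(\ref{area}).

The mean of $|\partial K(\theta)|$ over $\theta\in T$ is $2^{-P}A_P$. By
the convexity of $s\mapsto s^{-k}$,
\[
\sum_{\theta\in T}r(D_\theta)^k\ge
2^P\Bigl(\frac{|B|}{2A_P}\Bigr)^k\ge c\,2^{(1-k/d)P}.\qedhere
\]
\end{proof}

\begin{thmtwo}[Lower bounds]
$\V(Sq^Qa)\ge cV_Q$.
\end{thmtwo}

\begin{proof}
Packings can be nested. Given packings $D_\theta$ over $\Theta$ and
$D'_{\theta'}$ over $\Theta'$, assign to $(\theta,\theta')$ the image of
$D'_{\theta'}$ under the dilation and translation that carry $B$ onto
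$D_\theta$. A tree in $\Theta\times\Theta'$ consists of a tree in $\Theta$
with a tree in $\Theta'$ attached to each of its points. So we obtain a
packing whose weight is the product of the two weights. Nesting the
packings of Main Lemma 2 for $i=0,\dots,m-1$ gives a packing of weight
$cV_Q$ over $(S^0)^{Q_0}\times\dots\times(S^{m-1})^{Q_{m-1}}$. Now apply
Main Lemma 1.
\end{proof}

\section{Families of intersecting staircases}

The cycles in our family will have the form $\sum_{t\in S}z(t)$. Here $z$
is a single sweepout of $B$, parametrized by the cube $[0,1]^m$, and $S$
runs through a family of finite subsets of the cube. We construct the
finite sets first and the sweepout second. For $1\le j\le m$, put
\[
N_j=\prod_{i=0}^{j-1}2^{Q_i},\qquad
\lambda_j=\prod_{i=0}^{j-1}2^{Q_i/(n-i)}.
\]
Both sequences are nondecreasing and at least 1. Comparing the
coefficients of each $Q_i$ in the exponents gives
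\begin{equation}\label{scales}
V_Q=\lambda_1\cdots\lambda_m,\qquad
N_j=\lambda_1\cdots\lambda_j\cdot\lambda_j^{\,n-j}.
\end{equation}

Let $Y_j$ be the set of finite subsets of $(0,1)^j$. We regard them as mod
2 zero-cycles in $[0,1]^j$ relative to the boundary. The distance from $S$
to $S'$ is the least length of a relative 1-chain with boundary $S+S'$.
Thus two points cancel when they collide, and a point disappears when it
reaches the boundary. The Cartesian product $Y_{j-1}\times Y_1\to Y_j$ is
Lipschitz on sets of bounded cardinality. For $S\in Y_j$ and $l\le j$, let
$\nu_l(S)$ be the number of different initial segments $(t_1,\dots,t_l)$
of points of $S$.

View $\RP^N$ as the space of nonzero real polynomials of degree at most
$N$, up to scale. Let $R(f)\in Y_1$ be the set of points of $(0,1)$ where
$f$ changes sign. The map $R$ is continuous, since $R(f)+R(g)$ bounds the
part of $(0,1)$ where $fg<0$, whose length tends to zero as $g\to f$. Put
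$X_j=\RP^{N_1}\times\dots\times\RP^{N_j}$ and define
\[
R_j:X_j\to Y_j,\qquad R_j(f_1,\dots,f_j)=R(f_1)\times\dots\times R(f_j).
\]
These sets have too many points for our purpose, but a homotopy removes
the excess.

\begin{lemma}\label{thin}
The map $R_m$ is homotopic to a map $G:X_m\to Y_m$ such that
$\nu_j(G(x))\le mN_j$ for all $x$ and $j$.
\end{lemma}

\begin{proof}
Let $Y(b_1,\dots,b_j)\subset Y_j$ consist of the sets with $\nu_l\le b_l$
for every $l$. We first check that this is a finite CW complex, in which
$S$ belongs to an open cell of dimension $\nu_1(S)+\dots+\nu_j(S)$. To
describe $S$, list its distinct first coordinates in increasing order. For
each of them, list in increasing order the second coordinates that occur
with it, and so on. Fix the lengths of all these lists. Each list then
ranges over an open simplex $0<y_1<\dots<y_b<1$, and the sets in question
correspond bijectively to the points of the product of these simplices.
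The same recipe, read mod 2, maps the product of the closed simplices
continuously to $Y_j$. On the boundary, two entries of a list coincide or
an entry reaches 0 or 1. There no $\nu_l$ increases, and at least one
decreases. Since $Y_j$ is Hausdorff, these maps are the characteristic
maps of a CW structure, with the empty set as its only vertex.

Put $e_j=\dim X_j=N_1+\dots+N_j\le mN_j$. We show by induction that $R_j$
is homotopic, through sets of bounded cardinality, to a map
$G_j:X_j\to Y(e_1,\dots,e_j)$. Take $G_1=R_1$. Given $G_{j-1}$, the map
$R_j$ is homotopic to $(x,f)\mapsto G_{j-1}(x)\times R(f)$, which takes
values in $Y(e_1,\dots,e_{j-1},e_{j-1}N_j)$. By cellular approximation,
this map can be deformed within that complex to a map $G_j$ into the
$e_j$-skeleton. On this skeleton $\nu_j\le e_j$. Finally, take $G=G_m$.
\end{proof}

\begin{lemma}\label{sweep}
There is a Lipschitz map $z:[0,1]^m\to Z$ that vanishes on the boundary of
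the cube, detects $a$ when regarded as a map of the torus
$(\R/\mathbb{Z})^m$, and satisfies
\begin{equation}\label{count}
\Bigl|\sum_{t\in S}z(t)\Bigr|\le
CV_Q\Bigl(1+\sum_{j=1}^m\frac{\nu_j(S)}{N_j}\Bigr)
\qquad\text{for all }S\in Y_m.
\end{equation}
\end{lemma}

\begin{proof}
\emph{The staircases.} Choose $m$ orthonormal frames in $\R^n$
generically, so that any $n$ of their $mn$ vectors are linearly
independent. The $j$th grid is a tiling of $\R^n$ by cubes of side
$1/\lambda_j$ with edges parallel to the $j$th frame. Let $\Sigma_j$ be
the union of its hyperplanes. Translate the grids generically, so that no
$n+1$ of all these hyperplanes have a common point.

Put the cubes of the $j$th grid that meet $B$ in any order. As $t$ goes
from 0 to 1, fill them one after another at a constant rate, by moving a
cross-section normal to the first vector of the frame across each cube.
Let $A_j(t)$ be the region filled at time $t$. Let $\phi_j(t)$ be the
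moving cross-section, which we call the front; it is empty if no cube is
partly filled. Then $A_j(0)$ is empty, $B\subset A_j(1)\subset(1+\sqrt n)B$,
and
\begin{equation}\label{stair}
\partial A_j(t)\subset\Sigma_j\cup\phi_j(t).
\end{equation}

Choose countable dense sets $\Omega_j\subset[0,1]$ containing 0 and 1, so
that still no $n+1$ hyperplanes meet when those of all the fronts
$\phi_j(t)$, $t\in\Omega_j$, are included. This can be done one value at a
time, since each new hyperplane only has to avoid countably many points.
Now the hyperplanes through any point have independent normals. So
polyhedral chains built from the hyperplanes of different frames meet
transversally. Their intersection is locally a Cartesian product in affine
coordinates, and its boundary is given by the Leibniz rule.

\emph{The sweepout.} Consider a box $I=I_1\times\dots\times I_m$, where
each $I_j$ is a point of $\Omega_j$ or an interval with endpoints in
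$\Omega_j$. Define mod 2 polyhedral chains in $\R^n$ by
\begin{gather*}
\Gamma_j(t)=\partial A_j(t),\qquad \Gamma_j([t,t'])=A_j(t)+A_j(t'),\\
\Gamma(I)=\Gamma_1(I_1)\cap\dots\cap\Gamma_m(I_m).
\end{gather*}
The chain $\Gamma(I)$ has dimension $k+\dim I$, and the Leibniz rule gives
$\partial\Gamma(I)=\Gamma(\partial I)$. If $I_j$ is an interval, then
\begin{equation}\label{lip}
|\Gamma(I)|\le\kappa\,|I_j|,
\end{equation}
where $\kappa$ depends on the grids but not on $I$. Indeed,
$\Gamma_j(I_j)$ lies in slabs normal to the first vector of the $j$th
frame, whose total thickness is proportional to $|I_j|$. The chain
$\Gamma(I)$ also lies in $(1+\sqrt n)B$ and in a bounded number of planes
of its own dimension, each cut out by fewer than $n$ hyperplanes from the
other frames. These planes have finitely many possible directions, all
transverse to the slabs. This proves (\ref{lip}).

We turn polyhedral chains into chains in the sense of Section 1 by
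triangulating them and applying the retraction $\rho=\rho_B$, using a
common triangulation when finitely many are involved. This does not
increase volume. For $t\in\Omega=\Omega_1\times\dots\times\Omega_m$, put
\[
z(t)=\rho\,\Gamma(t)
=\rho\bigl(\partial A_1(t_1)\cap\dots\cap\partial A_m(t_m)\bigr)\in Z.
\]
The choice of triangulation does not matter, since two choices are
homologous within a $k$-dimensional polyhedron. Changing one coordinate at
a time and using (\ref{lip}), we see that $z$ is Lipschitz. So it extends
to $[0,1]^m$. The chain $\rho\Gamma(I)$ is zero if some $I_j$ is $\{0\}$
or $\{1\}$, and therefore $z$ vanishes on the boundary of the cube. By
(\ref{lip}) again, $\rho\Gamma$ is an $\eta$-model of $z$ on any
sufficiently fine product subdivision of the torus with vertices in
$\Omega$. The sum of $\Gamma(I)$ over the $m$-dimensional boxes is
$A_1(1)\cap\dots\cap A_m(1)$, which covers $B$ once. By (\ref{defa}), $z$
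detects $a$.

\emph{The volume.} We may assume that $S\subset\Omega$, since volume is
lower semicontinuous and any $S$ is a limit of such sets with the same
numbers $\nu_j$. Overlaps cancel mod 2, so the volume of
$\sum_{t\in S}\Gamma(t)$ is at most the $k$-volume of the union of the
sets $\Gamma(t)$, $t\in S$.

Take a point of $\Gamma(t)$. If it lies on none of the fronts
$\phi_j(t_j)$, then by (\ref{stair}) it lies in
$\Sigma_1\cap\dots\cap\Sigma_m\cap(1+\sqrt n)B$. This set is independent
of $t$ and has $k$-volume at most $C\lambda_1\cdots\lambda_m=CV_Q$.
Otherwise, let $j$ be the largest index for which the point lies on
$\phi_j(t_j)$. Then the point belongs to
\begin{equation}\label{piece}
\bigcap_{l<j}\bigl(\Sigma_l\cup\phi_l(t_l)\bigr)\ \cap\ \phi_j(t_j)\ \cap\
\bigcap_{l>j}\Sigma_l.
\end{equation}
This set depends only on $(t_1,\dots,t_j)$, so at most $\nu_j(S)$ such
sets occur. The front $\phi_j(t_j)$ has diameter at most $C/\lambda_j$. It
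meets at most $C$ hyperplanes of $\Sigma_l$ when $l<j$, and at most
$C\lambda_l/\lambda_j$ when $l>j$. Choosing one hyperplane for each of the
$m$ indices determines a $k$-plane. Hence, by (\ref{scales}), the
$k$-volume of (\ref{piece}) is at most
\[
C\lambda_j^{-k}\prod_{l>j}\frac{\lambda_l}{\lambda_j}
=C\,\frac{\lambda_{j+1}\cdots\lambda_m}{\lambda_j^{\,n-j}}
=C\,\frac{V_Q}{N_j}.
\]
Adding these contributions gives (\ref{count}).
\end{proof}

\begin{thmtwo}[Upper bounds]
$\V(Sq^Qa)\le CV_Q$.
\end{thmtwo}

\begin{proof}
Define $\Phi:Y_m\to Z$ by $\Phi(S)=\sum_{t\in S}z(t)$. This map is
Lipschitz, because $z$ is Lipschitz and vanishes on the boundary of the
cube. By Lemmas \ref{thin} and \ref{sweep}, every cycle in the family
$\Phi\circ G$ has volume at most $CV_Q$. This family is homotopic to
$F=\Phi\circ R_m$, so it suffices to show that $F$ detects $Sq^Qa$.

The cohomology ring of $X_m$ is generated by classes
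$\omega_1,\dots,\omega_m$ of degree one, with the relations
$\omega_j^{N_j+1}=0$. The map $F$ is zero wherever $f_j$ is the constant
polynomial, so every monomial of $F^*a$ contains $\omega_j$. This holds
for each $j$, and so $F^*a$ is either zero or $\omega_1\cdots\omega_m$. On
the subspace $(\RP^1)^m$ where all the polynomials have degree at most
one, $F$ is the composition of $z$ with a degree one map onto the torus.
Therefore $F^*a=\omega_1\cdots\omega_m$.

We now compute in the polynomial ring
$\mathbb{Z}_2[\omega_1,\dots,\omega_m]$. If $q_1,\dots,q_m$ are powers of
2, then the Cartan formula shows that the total square of
$\prod_j\omega_j^{q_j}$ is $\prod_j(\omega_j^{q_j}+\omega_j^{2q_j})$. So
$Sq_i$ acts on such a monomial by keeping some exponents whose sum is $i$
and doubling the others, in all possible ways. The exponents remain powers
of 2. A term whose first $i$ exponents equal 1 can arise only by keeping
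exactly those exponents. Consequently, if $g$ is a homogeneous sum of such
monomials, the coefficient of
\[
\omega_1\cdots\omega_i\prod_{j>i}\omega_j^{2q_j}\ \text{ in }Sq_ig
\quad\text{equals that of}\quad
\omega_1\cdots\omega_i\prod_{j>i}\omega_j^{q_j}\ \text{ in }g.
\]
Use this rule to find the coefficient of
$\omega_1^{N_1}\cdots\omega_m^{N_m}$ in
$Sq_0^{Q_0}\cdots Sq_{m-1}^{Q_{m-1}}(\omega_1\cdots\omega_m)$. Removing
$Sq_0^{Q_0}$ divides all the exponents by $2^{Q_0}$ and makes the first
equal to 1. Removing $Sq_1^{Q_1}$ divides the remaining ones by $2^{Q_1}$
and makes the second equal to 1. Continuing, we arrive at the coefficient
of $\omega_1\cdots\omega_m$ in itself, which is 1. Since
$\omega_1^{N_1}\cdots\omega_m^{N_m}$ is the top class of $X_m$, we
conclude that $F^*Sq^Qa\ne0$.
\end{proof}

\begin{thebibliography}{LMN}

\bibitem[A]{A} F. J. Almgren, Jr., The homotopy groups of the integral
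cycle groups, Topology 1 (1962), 257--299.

\bibitem[C]{C} H. Y. Cheng, Geometric constructions of mod $p$ cohomology
operations, arXiv:2510.12574.

\bibitem[FF]{FF} H. Federer and W. H. Fleming, Normal and integral
currents, Ann. of Math. (2) 72 (1960), 458--520.

\bibitem[FN]{FN} R. Fox and L. Neuwirth, The braid groups, Math. Scand. 10
(1962), 119--126.

\bibitem[GS]{GS} C. Giusti and D. Sinha, Fox--Neuwirth cell structures and
the cohomology of symmetric groups, arXiv:1110.4137.

\bibitem[G1]{G1} M. Gromov, Filling Riemannian manifolds, J. Differential
Geom. 18 (1983), 1--147.

\bibitem[G2]{G2} M. Gromov, Isoperimetry of waists and concentration of
maps, Geom. Funct. Anal. 13 (2003), 178--215.

\bibitem[GK]{GK} V. Guruswami and S. Kopparty, Explicit subspace designs,
Combinatorica 36 (2016), 161--185.

\bibitem[Gu]{Gu} L. Guth, Minimax problems related to cup powers and
Steenrod squares, Geom. Funct. Anal. 18 (2009), 1917--1987;
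arXiv:math/0702066.

\bibitem[GL]{GL} L. Guth and Y. Liokumovich, Parametric inequalities and
Weyl law for the volume spectrum, Geom. Topol. 29 (2025), 863--902.

\bibitem[H]{H} A. Hatcher, \emph{Algebraic Topology}, Cambridge University
Press, 2002.

\bibitem[J]{J} F. John, Extremum problems with inequalities as subsidiary
conditions, in \emph{Studies and Essays Presented to R. Courant on his
60th Birthday}, Interscience, 1948, 187--204.

\bibitem[LMN]{LMN} Y. Liokumovich, F. C. Marques and A. Neves, Weyl law
for the volume spectrum, Ann. of Math. (2) 187 (2018), 933--961.

\bibitem[M]{M} Y. Memarian, On Gromov's waist of the sphere theorem,
arXiv:0911.3972.

\bibitem[S]{S} J.-P. Serre, Cohomologie modulo 2 des complexes
d'Eilenberg--MacLane, Comment. Math. Helv. 27 (1953), 198--232.

\bibitem[W]{W} X. Wu, Weyl law for the $p$-width of $k$-cycles,
arXiv:2612.08553.

\end{thebibliography}

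\end{document}
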